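\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The exact dependence rate in the weak invariance principle\\ for ball volume processes of random geometric objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

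\begin{document}
\maketitle

\begin{abstract}
We determine how much serial dependence is compatible with the weak invariance principle for sequential empirical ball volumes. Let $\delta_m$ be a nonincreasing bound on the $L^2$ error made when the indicator of $\{d(X_s,X_t)\le r\}$ is predicted from the $m$ latest innovations at times $s$ and $t$. For locally stationary Polish-valued time series, this bound guarantees weak convergence, jointly in time and radius, if and only if $\sum_m\delta_m^2<\infty$ and $\sum_{m=n}^{n^2}\delta_m/\sqrt m\to0$. Sufficiency requires no densities and holds for kernels of every order; its tightness part holds for arbitrary nonstationary arrays. Necessity holds even for stationary processes in a compact space whose distances have bounded conditional densities. The result sharpens a theorem of van Delft and Blumberg and corrects the covariance of its limit.
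\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} Primary 60F17, 62R20; secondary 62M10, 62R40.

\section{Introduction}

A time series of point clouds can be summarized by applying a stable shape descriptor, such as persistent homology, to each cloud. The outcome is a sequence $X_1,\dots,X_T$ in a Polish space without linear structure, so that inference has to rely on distances. Van Delft and Blumberg \cite{vDB} proposed to count the pairs among the first $\lfloor uT\rfloor$ descriptors that lie within distance $r$. After normalization this estimates the mean volume of a ball of radius $r$. Neither the time nor the scale of a change in shape is known in advance, and a limit theorem must therefore be uniform in $u$ and $r$. Their main limit theorem \cite[Section 4.1]{vDB} is such an invariance principle. It assumes summable $L^2$ dependence coefficients, a weighted projective condition in $L^{4+\gamma}$, and bounded conditional densities of the distances. The projective condition is verified there under geometric decay of dependence.

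The statistic is a sequential empirical $U$-distribution function. For stationary data, weak convergence of the empirical $U$-process was proved by Arcones and Yu \cite{AY} under absolute regularity, and by Borovkova, Burton and Dehling \cite{BBD} for functionals of absolutely regular sequences. Wendler \cite{We} obtained a sequential, almost sure version for such functionals, with $L^1$ approximation constants of order $m^{-12}$ or smaller. A two-sample version for absolutely regular data is given in \cite{DGS}. More recently, van Delft \cite{vD} derived further invariance principles for random fields and $U$-processes of locally stationary Polish-valued series. For ordinary empirical processes of non-mixing sequences, see \cite{BHS,De,PR}. These results give sufficient conditions. We know of no earlier necessary and sufficient rate for the problem considered here.

Our goal is to find this rate for processes driven by independent innovations, which is the setting of \cite{vDB}. Section~\ref{sec:frame} introduces the process and the coefficients $\delta_m$. In Section~\ref{sec:wip} we show that $\sum\delta_m^2<\infty$ gives convergence of the finite-dimensional distributions (Theorem~\ref{thm:fidi}). One might expect this to give tightness as well, but it does not. At every dyadic lag between $\sqrt T$ and $T$, a single rare innovation can push some distances across one and the same random radius. These displacements add linearly, while their contributions to the variance at a fixed radius add in squares. We prove that this is the only further obstruction (Theorem~\ref{thm:main}), and that it can occur whenever the rate permits it (Theorem~\ref{thm:sharp}). In particular, $\delta_m=o(m^{-1/2}/\log m)$ suffices, and $\delta_m=O(m^{-1/2}/\log m)$ does not.

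Several classical ideas enter the proofs: $m$-dependent approximation of the kernel as in \cite{HW,vDB}, Hoeffding's representation of a $U$-statistic as an average of ordinary sums \cite{Ho}, random entropy bounds \cite{GZ}, and the passage from crossing numbers to variation norms \cite{PX}. The main new step is a pathwise recursion for the largest decrease of a centered empirical process (Lemma~\ref{lem:draw}), which loses no logarithmic factor in its leading term. All proofs are given in the appendices.

\section{Framework}\label{sec:frame}

\subsection{Sequential ball volume processes}

Let $(\mathscr B,d)$ be a complete separable metric space, let $(\zeta_t:t\in\Z)$ be iid, and write $[n]=\{1,\dots,n\}$. We observe $\mathscr B$-valued random elements
\[
X_t=X_{t,T}=g(t,T,\zeta_t,\zeta_{t-1},\dots),\qquad t\in[T],
\]
with $g$ measurable. In the application, $X_t$ is the descriptor of the $t$th point cloud, and any randomness in the sampling of the cloud is included in $\zeta_t$.

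Fix an integer $p\ge1$ and a Borel function $\Phi:\mathscr B^p\to\R$. Put $h_r=1\{\Phi\le r\}$ and $H_\bt(r)=h_r(X_{t_1},\dots,X_{t_p})$ for $\bt\in[T]^p$. We study
\[
\mathscr S_T(u,r)=\frac1{T^p}\sum_{\bt\in[\lfloor uT\rfloor]^p}H_\bt(r),\qquad Z_T=\sqrt T\,(\mathscr S_T-\E\mathscr S_T),\qquad (u,r)\in[0,1]\times\R,
\]
and we write $F_T(r)=\E\mathscr S_T(1,r)$. The process of \cite{vDB} corresponds to $p=2$ and $\Phi=d$. The choice $\Phi(x_1,\dots,x_p)=\max_{l\ge2}d(x_1,x_l)$ gives the higher moments of the ball volume.

\subsection{Dependence and local stationarity}

Let $\G_{\bt,m}$ be generated by those $\zeta_i$ for which $0\le t_l-i<m$ for some $l$. For a single time $t$ we write $\G_{t,m}$. Let $H^m_\bt$ be a regular conditional distribution function of $\Phi(X_{t_1},\dots,X_{t_p})$ given $\G_{\bt,m}$, and put $H^\infty_\bt=H_\bt$. Throughout, $(\delta_m)_{m\ge1}$ is a nonincreasing sequence of nonnegative numbers.

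\begin{assumption}\label{as:dep}
For all $m$, $T$, $r$ and all $\bt\in[T]^p$ with distinct entries, $\|H_\bt(r)-H^m_\bt(r)\|_2\le\delta_m$.
\end{assumption}

If $H$ is an indicator and $P$ a conditional expectation of $H$, then $\E|H-P|=2\E P(1-P)=2\|H-P\|_2^2$. Assumption~\ref{as:dep} therefore gives
\begin{equation}\label{eq:L1}
\E|H_\bt^{m'}(r)-H_\bt^m(r)|\le2\delta_m^2,\qquad m\le m'\le\infty .
\end{equation}
The next assumption serves to identify the limit.

\begin{assumption}\label{as:loc}
There are stationary processes $X_t(v)=\ddot g(v,\zeta_t,\zeta_{t-1},\dots)$, $v\in[0,1]$, with $\ddot g$ measurable and marginal laws $P_v$, such that the following holds for $\Pi_u=\int_0^uP_v\,dv$.
\begin{enumerate}
\item[(i)] For almost every $v$, $d(X_{t,T},X_t(v))\to0$ in probability whenever $T\to\infty$ and $t/T\to v$.
\item[(ii)] For every $r$, the boundaries of $\{\Phi\le r\}$ and $\{\Phi<r\}$ are $\Pi_1^{\otimes p}$-null.
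\end{enumerate}
\end{assumption}

Part (i) follows from the local stationarity and sampling assumptions of \cite{vDB}. It involves no rate and allows abrupt changes. Part (ii) holds if $\Phi$ and $F(r):=\Pi_1^{\otimes p}(\Phi\le r)$ are continuous, and also if $\mathscr B$ is discrete.

\section{A weak invariance principle under the exact rate condition}\label{sec:wip}

Consider the conditions
\begin{gather}
\sum_{m=1}^\infty\delta_m^2<\infty,\tag{R1}\label{R1}\\
\lim_{n\to\infty}\ \sum_{m=n}^{n^2}\frac{\delta_m}{\sqrt m}=0.\tag{R2}\label{R2}
\end{gather}
Both follow from $\sum\delta_m/\sqrt m<\infty$, a condition of Maxwell--Woodroofe type \cite{MW}. To describe the limit, define
\begin{equation}\label{eq:proj}
\varphi_{u,r}(x)=\sum_{l=1}^p\int h_r(x_1,\dots,x_{l-1},x,x_{l+1},\dots,x_p)\prod_{j\ne l}\Pi_u(dx_j).
\end{equation}
For $\Phi=d$ this is twice the $\Pi_u$-volume of the closed ball of radius $r$ around $x$. We begin with finitely many times and radii.

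\begin{thm}\label{thm:fidi}
Let Assumptions~\ref{as:dep} and~\ref{as:loc} and condition \eqref{R1} hold. Then $F_T\to F$ uniformly, and the finite-dimensional distributions of $Z_T$ converge to those of a centered Gaussian process $\mathbb G$ with
\begin{equation}\label{eq:cov}
\Cov\big(\mathbb G(u,r),\mathbb G(u',r')\big)=\sum_{k\in\Z}\int_0^{u\wedge u'}\Cov\big(\varphi_{u,r}(X_0(v)),\varphi_{u',r'}(X_k(v))\big)\,dv .
\end{equation}
The series converges absolutely.
\end{thm}

The main result is the following.

\begin{thm}\label{thm:main}
Let Assumption~\ref{as:dep} and conditions \eqref{R1} and \eqref{R2} hold.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$,
\[
\lim_{\theta\downarrow0}\limsup_{T\to\infty}\pr\Big(\sup_{|u-u'|+|F_T(r)-F_T(r')|\le\theta}|Z_T(u,r)-Z_T(u',r')|>\varepsilon\Big)=0 .
\]
\item[(ii)] If Assumption~\ref{as:loc} holds as well, then $\mathbb G$ has a tight version and $Z_T\rightsquigarrow\mathbb G$ in $\ell^\infty([0,1]\times\R)$. In particular, $Z_T\rightsquigarrow\mathbb G$ in $D([0,1]\times[0,\mathscr R])$ for every $\mathscr R>0$.
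\end{enumerate}
\end{thm}

No weaker condition on $(\delta_m)$ suffices, even under stationarity and the conditional density bound of \cite{vDB}.

\begin{thm}\label{thm:sharp}
Suppose that $(\delta_m)$ violates \eqref{R1} or \eqref{R2}. Then there are a compact metric space $(\mathscr B,d)$ and a stationary process $X_t=g(\zeta_t,\zeta_{t-1},\dots)$ such that, for $p=2$ and $\Phi=d$:
\begin{enumerate}
\item[(i)] Assumptions~\ref{as:dep} and~\ref{as:loc} hold;
\item[(ii)] for $s<t$, the conditional law of $d(X_s,X_t)$ given $(\zeta_i)_{i<t}$ has a density bounded by $2$;
\item[(iii)] the sequence $Z_T(1,\cdot)$ is not tight in $D[0,4]$.
\end{enumerate}
\end{thm}

By \cite[Theorem 19]{BW}, the space $\mathscr B$ embeds isometrically into the space of countable persistence diagrams with the bottleneck distance. The examples may thus be taken to be diagram-valued. For $\delta_m\asymp m^{-1/2}(\log m)^{-b}$, convergence at fixed radii is guaranteed exactly when $b>1/2$, and the invariance principle exactly when $b>1$.

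\begin{remark}[Comparison of the dependence conditions]
A conditional expectation is a best $L^2$ approximation, so the left side in Assumption~\ref{as:dep} is at most the coupling coefficient $\delta_m(r)$ of \cite{vDB}. We require the bound uniformly in $r$, which is how it is verified there. Theorem~\ref{thm:main} replaces $\sum\delta_m<\infty$ by \eqref{R1} and \eqref{R2}, and it removes the projective and density hypotheses.

Alternatively, \cite{vDB} allows summable physical dependence coefficients in the sense of Wu \cite{Wu}. Suppose that replacing $\zeta_i$ by an independent copy changes $H_\bt(r)$ by at most $\sum_l\vartheta_{t_l-i}$ in $L^2$, where $\vartheta_j=0$ for $j<0$. By the Efron--Stein inequality we may take $\delta_m^2=p^2\sum_{j\ge m}\vartheta_j^2$. Then \eqref{R1} and \eqref{R2} hold if $(\vartheta_j)_{j\ge0}$ is nonincreasing and summable. They also hold if $\vartheta_j=o(1/(j\log j))$, which does not imply summability.
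\end{remark}

\begin{example}[Polynomial moment contraction]
Let $\Phi=d$, and suppose that the distances $d(X_s,X_t)$, $s\ne t$, have uniformly bounded unconditional densities. Assume $\E d(X_t,X_{m,t})^q\le Cm^{-a}$ for some $q>0$ and some $\G_{t,m}$-measurable $X_{m,t}$. For a stable descriptor, this follows from the same bound for the latent object. Replacing $X_s,X_t$ by $X_{m,s},X_{m,t}$ changes the indicator with probability at most $C(\theta+\theta^{-q}m^{-a})$, for any $\theta>0$. Hence we may take $\delta_m^2=Cm^{-a/(1+q)}$, and Theorem~\ref{thm:main} applies when $a>1+q$. For $q=1$, any exponent $a>2$ thus replaces the geometric decay used in \cite{vDB}.
\end{example}

\begin{remark}[The covariance across radii]
The limit in \cite{vDB} is driven by a single Brownian motion. Under stationarity this would make $\mathbb G(1,r)$ and $\mathbb G(1,r')$ perfectly correlated, which is false in general. For iid uniform points on $[0,1]$, the nonconstant function $\varphi_{1,1/4}$ is constant on $[1/4,3/4]$, whereas $\varphi_{1,1/2}$ is not. By \eqref{eq:cov} the correlation is then less than one in absolute value. The stationary limit at a single radius is unaffected. However, the argument that self-normalized statistics combining several radii are distribution-free no longer applies.
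\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:fidi}}

In Appendices A--D, constants $C$ may depend on $p$ and $(\delta_m)$. The \emph{gap} of $\bt$ is $\min_{i\ne j}|t_i-t_j|$. Only $O(mT^{p-1})$ tuples have gap less than $m$, so they are negligible for fixed $m$. Let $Z^m_T$ be defined as $Z_T$, with $H^m_\bt$ in place of $H_\bt$.

\emph{Step 1: approximation.} Let $\bs$ and $\bt$ have positive gaps and put $k=\min_{i,j}|s_i-t_j|$. If $k\ge m$, then $H^k_\bs-H^m_\bs$ and $H^k_\bt-H^m_\bt$ are independent. By \eqref{eq:L1}, the covariance of $(H_\bs-H_\bs^m)(r)$ and $(H_\bt-H_\bt^m)(r)$ is therefore at most $4\delta^2_{k\vee m}$ in absolute value, for every $k$. Each value of $k$ occurs for at most $CT^{2p-1}$ pairs, whence
\begin{equation}\label{eq:L2}
\limsup_{T\to\infty}\|Z_T(u,r)-Z_T^m(u,r)\|_2^2\le C\sum_{k\ge0}\delta^2_{k\vee m}\longrightarrow0\qquad(m\to\infty).
\end{equation}

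\emph{Step 2: decoupling.} Let $Q^m_t$ be the conditional law of $X_t$ given $\G_{t,m}$, and put $K^m_\bt(r)=\int h_r\,d(Q^m_{t_1}\otimes\dots\otimes Q^m_{t_p})$. We claim that, for fixed $m$ and $r$,
\begin{equation}\label{eq:dec}
T^{-p}\sum_{\bt\in[T]^p}\E|H^m_\bt(r)-K^m_\bt(r)|\to0 .
\end{equation}
Take distinct $v_1,\dots,v_p$ at which Assumption~\ref{as:loc}(i) holds and such that $h_r$ is continuous $\bigotimes_lP_{v_l}$-almost everywhere. Almost every choice has these properties. Let $t_l=\lceil v_lT\rceil$. Define $X^*_l$ from $X_{t_l}$ by replacing the innovations with index at most $t_l-\sqrt T$ by independent copies, with separate copies for each $l$.

For large $T$ the $X_l^*$ are independent and $\E[h_r(X^*_1,\dots,X^*_p)\mid\G_{\bt,m}]=K^m_\bt(r)$. Since $X_0(v_l)$ is a limit in probability of functions of finitely many innovations, Assumption~\ref{as:loc}(i) gives $d(X_{t_l},X_l^*)\to0$ in probability. Thus $((X_{t_l})_l,(X_l^*)_l)$ converges in law to $(Y,Y)$ with $Y\sim\bigotimes_lP_{v_l}$, and $\E|H_\bt(r)-h_r(X_1^*,\dots,X^*_p)|\to0$. Jensen's inequality and dominated convergence in $(v_1,\dots,v_p)$ prove \eqref{eq:dec}.

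The measures $\Pi_{u,T}=T^{-1}\sum_{t\le uT}\pr(X_t\in\cdot)$ converge weakly to $\Pi_u$. Taking expectations in \eqref{eq:dec} therefore gives $F_T(r)\to F(r)$. The same argument for $1\{\Phi<r\}$ gives $F_T(r-)\to F(r-)$. Hence $F_T\to F$ uniformly.

\emph{Step 3: projection.} Fix $m$. Each $H^m_\bt-K^m_\bt$ is correlated with only $O(T^{p-1})$ others. By \eqref{eq:dec}, replacing $H^m_\bt$ by $K^m_\bt$ and recentering changes $Z^m_T(u,r)$ by $o(1)$ in $L^2$. For $\bt$ with gap at least $m$, put
\[
R_\bt=K^m_\bt-\E K^m_\bt-\sum_{l=1}^p\big(\E[K^m_\bt\mid\G_{t_l,m}]-\E K^m_\bt\big).
\]
Then $\E[R_\bt\mid\G_{t_l,m}]=0$ for each $l$. Consequently $\E R_\bs R_\bt=0$ unless at least two entries of $\bt$ lie within distance $m$ of entries of $\bs$. This leaves $O(T^{2p-2})$ pairs. Define $\varphi^T_{u,r}$ by \eqref{eq:proj} with $\Pi_{u,T}$ in place of $\Pi_u$. For $t\le uT$,
\begin{equation}\label{eq:G}
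G^m_t(u,r):=\E[\varphi^T_{u,r}(X_t)\mid\G_{t,m}]=T^{1-p}\sum_{l=1}^p\ \sum_{\bt\in[\lfloor uT\rfloor]^p:\,t_l=t}\E[K^m_\bt(r)\mid\G_{t,m}]+O(m/T).
\end{equation}
It follows that $Z^m_T(u,r)=T^{-1/2}\sum_{t\le uT}(G_t^m-\E G_t^m)(u,r)+o_p(1)$.

\emph{Step 4: covariances.} For $\Pi_1$-almost every $x$, all sections at $x$ of the boundary of $\{\Phi\le r\}$ are null. At such points, $\varphi^T_{u,r}(x_T)\to\varphi_{u,r}(x)$ whenever $x_T\to x$. Thus, for almost every $v$, $\varphi^T_{u,r}(X_t)-\varphi_{u,r}(X_t(v))\to0$ in $L^2$ as $t/T\to v$. Summing over $t\le uT$ with $1\le t+k\le u'T$, we see that $T^{-1}\sum_t\Cov(G^m_t(u,r),G^m_{t+k}(u',r'))$ converges to
\[
\Sigma^m_k=\int_0^{u\wedge u'}\Cov\big(\E[\varphi_{u,r}(X_0(v))\mid\G_{0,m}],\ \E[\varphi_{u',r'}(X_k(v))\mid\G_{k,m}]\big)\,dv ,
\]
which vanishes for $|k|\ge m$. By the central limit theorem for bounded $m$-dependent arrays \cite{Be}, the finite-dimensional limits of $Z_T^m$ are Gaussian with covariance $\sum_k\Sigma_k^m$.

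For $1\le k<m$, equations \eqref{eq:G}, \eqref{eq:dec} and \eqref{eq:L1} yield $T^{-1}\sum_t\E|G^m_t-G^k_t|\le2p\delta_k^2+o(1)$. As $G^k_{t+k}$ is independent of $G^m_t$, we obtain $|\Sigma^m_{\pm k}|\le C\delta_k^2$. By martingale convergence, $\Sigma^m_k$ tends to the $k$th term of \eqref{eq:cov} as $m\to\infty$. Dominated convergence and \eqref{eq:L2} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}

We reduce the theorem to a bound for ordinary sums. Let $\D=\{1,2,4,\dots\}$, and identify each distribution function with its measure.

\begin{definition}\label{def:array}
An \emph{array} of length $n$ is a family of random distribution functions $H^m_t$, $t\in[n]$, $m\in\D\cup\{\infty\}$, with the following properties.
\begin{enumerate}
\item[(a)] There are independent $(\xi_i)_{i\in\Z}$ such that, for finite $m$, $H^m_t$ is a function of $(\xi_i:|i-t|<m)$.
\item[(b)] The mean $\nu_t=\E H^m_t$ does not depend on $m$.
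\item[(c)] $\E|H_t^{m'}(r)-H_t^m(r)|\le2\delta_m^2$ for all $t$, $r$ and $m\le m'$.
\end{enumerate}
For an integer interval $A\subset[n]$, put $S^m_A=\sum_{t\in A}(H^m_t-\nu_t)$ and $\nu_A=\sum_{t\in A}\nu_t$.
\end{definition}

\begin{prop}\label{prop:key}
Let $e(m,n)$ be the supremum of $\E\max_A\sup_r|S_A^\infty(r)-S^m_A(r)|$ over all arrays of length at most $n$. Under \eqref{R1} and \eqref{R2},
\[
\lim_{m\to\infty,\ m\in\D}\ \limsup_{n\to\infty}\ n^{-1/2}e(m,n)=0 .
\]
\end{prop}

The proposition is proved in Appendix~\ref{app:key}. We first deduce from it that
\begin{equation}\label{eq:unif}
\lim_{m\to\infty,\ m\in\D}\limsup_{T\to\infty}\E\sup_{u,r}|Z_T(u,r)-Z_T^m(u,r)|=0 .
\end{equation}
This is immediate for $p=1$. For $p\ge2$, partition $[T]^p$ into lines parallel to $\mathbf 1=(1,\dots,1)$. The gap is constant on each line, and at most $CT^{p-2}$ lines have a given gap. Cut each line of gap $\ell\ge1$ into at most $3T/\ell$ segments $\{\bt+s\mathbf1:s\in[\ell']\}$ with $\ell'\le\lceil\ell/2\rceil$.

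On such a segment the assignment $t_l+s\mapsto s$ is well defined and $1$-Lipschitz, because $|t_l+s-t_{l'}-s'|\ge\ell-|s-s'|>|s-s'|$ for $l\ne l'$. It extends to the $1$-Lipschitz map $\iota(i)=\min_{l,s}(s+|i-t_l-s|)$ on $\Z$. With $\xi_j=(\zeta_i:\iota(i)=j)$, the functions $H^m_{\bt+s\mathbf1}$, $s\in[\ell']$, form an array. Every cube $[k]^p$ meets the segment in an interval. Hence
\[
\E\sup_{u,r}|Z_T(u,r)-Z_T^m(u,r)|\le\frac C{\sqrt T}\Big(1+\sum_{\ell=1}^T\frac{e(m,\ell)}\ell\Big),
\]
and \eqref{eq:unif} follows.

It remains to prove (i) for $Z^m_T$ with $m$ fixed. For any $p\ge1$ there are at most $pT^{p-1}$ lines, and each splits into a bounded number of classes on which the $H^m_\bt$ are independent. Apply Rosenthal's inequality on each class and the Cauchy--Schwarz inequality over the lines. For $Q\subset[T]^p$ and an interval $J\subset\R$, this gives
\[
T^{1/2-p}\Big\|\sum_{\bt\in Q}(H^m_\bt-\E H_\bt)(J)\Big\|_8\le C_m\Big(T^{-p}\sum_{\bt\in Q}\E H_\bt(J)+\frac1T\Big)^{1/2}.
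\]
Thus the increments of $Z^m_T$ are bounded in $L^8$ by $C_m\varrho_T$, where $\varrho_T=(|u-u'|+|F_T(r)-F_T(r')|+1/T)^{1/2}$ for distinct points.

Restrict $u$ to multiples of $1/T$. Restrict $r$ to $\pm\infty$, the $i/T$-quantiles of $F_T$, and the left limits at these quantiles. Every $r$ is enclosed by two such points whose $F_T$-values differ by at most $1/T$. By monotonicity, $Z^m_T(u,r)$ lies between the values at these two points, up to $T^{-1/2}$. The grid has $O(T^2)$ points, so its covering numbers for $\varrho_T$ are at most $C\eta^{-4}$ for all radii $\eta\le1$. The chaining bound \cite[Theorem 2.2.4]{VW} now shows that the largest increment over grid pairs with $\varrho_T\le\theta$ has $L^8$ norm at most $C_m(\eta^{1/2}+\theta/\eta)$, for every $\eta\le1$. Together with \eqref{eq:unif}, this proves (i).

Under Assumption~\ref{as:loc}, Theorem~\ref{thm:fidi} allows us to replace $F_T$ by $F$ in (i). The semimetric $|u-u'|+|F(r)-F(r')|$ is totally bounded. Asymptotic equicontinuity and convergence of the finite-dimensional distributions give (ii), by \cite[Theorems 1.5.4 and 1.5.7]{VW}. \qed

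\section{Auxiliary statements}

We fix an array and assume \eqref{R1} and \eqref{R2}. In this appendix and the next, all bounds are uniform over arrays, and sums over the levels $m$ and $\ell$ run through $\D$.

By right-continuity and monotone convergence, it suffices to bound the supremum in Proposition~\ref{prop:key} over $r_1<\dots<r_M$, uniformly in this finite set. Replace each $H^m_t$ by the piecewise linear function on $[0,1]$ that takes the values $0,H_t^m(r_1),\dots,H_t^m(r_M),1$ at equidistant nodes. This preserves (a)--(c). We may thus assume that all $H_t^m$ are continuous distribution functions on $[0,1]$. The letters $I$ and $J$ denote closed subintervals of $[0,1]$, and $f([a,b])=f(b)-f(a)$.

It is convenient to regularize the rate. Put
\[
\epsilon_m=m^{-2}\max\Big\{1,\ \max_{\ell\in\D,\,\ell\le m}2\ell^2\delta_\ell^2\Big\},\qquad a_m=\sqrt{m\epsilon_m}.
\]
Then $2\delta_m^2\le\epsilon_m$, and $1\le\ell^2\epsilon_\ell\le m^2\epsilon_m$ for $\ell\le m$. Moreover, $a_m\le m^{-1/2}+\sum_{\ell\le m}(\ell/m)^{1/2}\sqrt{2\ell}\,\delta_\ell$ and $\sqrt\ell\,\delta_\ell\le2\sum_{\ell/2<i\le\ell}\delta_i/\sqrt i$. Hence \eqref{R1} and \eqref{R2} imply
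\begin{equation}\label{eq:rates}
\tau_m:=\sum_{\ell\ge m}a_\ell^2\to0\quad(m\to\infty),\qquad \sum_{n^{1/4}\le\ell\le n}a_\ell\to0\quad(n\to\infty).
\end{equation}

We use Bennett's inequality \cite[Theorem 2.9]{BLM} in the following form. If $Y_i$ are independent and centered with $\sum\E Y_i^2\le V$, then applying it to $Y_i\wedge x$ gives
\begin{equation}\label{eq:ben0}
\pr\Big(\sum_iY_i\ge kx,\ \max_iY_i\le x\Big)\le(\mathrm eV/x^2)^k,\qquad x>0,\ k\ge1 .
\end{equation}
A \emph{block} of length $\ell\in\D$ is an integer interval $((i-1)\ell,i\ell]$, and its \emph{class} is $i$ modulo $3$. Functions of $(H^m_t:t\in B,\ m\le\ell)$ are independent as $B$ runs through one class. Therefore, with $B$ ranging over the blocks of length $\ell$, and for either sign,
\begin{equation}\label{eq:ben}
\pr\Big(\pm S^\ell_A(J)\ge3kx,\ \max_B\pm S^\ell_{A\cap B}(J)\le x\Big)\le3\Big(\frac{\mathrm e}{x^2}\sum_B\Var S^\ell_{A\cap B}(J)\Big)^k .
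\end{equation}

The first lemma shows that the variance is H\"older continuous after a change of scale.

\begin{lemma}\label{lem:var}
For $m\le m'$ in $\D$, $\Var(S_A^{m'}-S_A^m)(J)\le C|A|\tau_m$. Moreover, there are nonatomic probability measures $\mu_t$ on $[0,1]$ such that, for all $m\in\D$, $A$ and $J$,
\[
\Var S^m_A(J)+\nu_A(J)\le C\,\mathsf V(A,J),\qquad \mathsf V(A,J):=\sum_{t\in A}\mu_t(J)^{1/8}.
\]
\end{lemma}

\begin{proof}
For given $m$, let $\mathcal W_t=\{s\in[n]:|s-t|<4m\}$. By (a) and (b),
\begin{equation}\label{eq:tele}
\Var S_A^{2m}(J)-\Var S^m_A(J)=\sum_{t\in A}\E\big[(H_t^{2m}-H_t^m)(J)\,(S^{2m}_{A\cap\mathcal W_t}+S^m_{A\cap\mathcal W_t})(J)\big].
\end{equation}
By (c), the right side is at most $32|A|a_m^2$. The same identity and bound hold when $S^{m_0}$, with $m_0\le m$, is subtracted from each of the sums. Telescoping gives the first assertion. Since $\Var S^1_A(J)\le\nu_A(J)$, it also gives $\Var S_A^m(J)\le C|A|$.

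Let $M_{t,m}=\max_{A\subset\mathcal W_t}\max_J(|S^m_A(J)|+|S_A^{2m}(J)|)$, so that $M_{t,m}\le16m$. We claim that
\begin{equation}\label{eq:tail}
\pr(M_{t,m}>\theta m)\le C\theta^{-6}\epsilon_m,\qquad0<\theta\le1 .
\end{equation}
Put $z=\theta m/16$. If $z<12$, the claim follows from $\epsilon_m\ge m^{-2}$. Otherwise, $M_{t,m}>\theta m$ implies $|S^{m'}_A(r)|>2z$ for some $m'\in\{m,2m\}$, some initial segment $A$ of $\mathcal W_t$ and some $r$. Round $|A|$ down to a multiple of $\lfloor z/2\rfloor$. Round $r$ up or down, according to the sign, to a grid of $\nu_{\mathcal W_t}$-mesh at most $z/2$. Then $|S^{m'}_A(r)|>z$ for one of at most $C\theta^{-2}$ deterministic choices of $(m',A,r)$.

Take $\ell\in\D$ with $z/24<\ell\le z/12$. For each such choice, Markov's inequality and \eqref{eq:ben} with $x=\ell$ and $k=2$ give
\[
\pr\big(|S_A^{m'}(r)-S^\ell_A(r)|>z/2\big)\le\frac{16m\epsilon_\ell}z\le C\theta^{-3}\epsilon_m,\qquad
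\pr\big(|S^\ell_A(r)|>z/2\big)\le\frac{Cm^2}{\ell^4}\le C\theta^{-4}\epsilon_m .
\]
This proves \eqref{eq:tail}.

By \eqref{eq:tail}, the nonatomic measure
\[
\mu_{t,\theta}=\sum_m16m\,\E\big[(H_t^{2m}+H_t^m)\,1\{M_{t,m}>\theta m\}\big]
\]
has mass at most $C\theta^{-6}$. Split the expectation in \eqref{eq:tele} according to whether $M_{t,m}>\theta_tm$, and sum over the levels. For arbitrary $\theta_t\in(0,1]$ we obtain
\[
\Var S^m_A(J)\le\sum_{t\in A}\big(\nu_t(J)+C\theta_t+\mu_{t,\theta_t}(J)\big).
\]
Let $\mu_t$ be the normalization of $\nu_t+\sum_{i\ge0}2^{-7i}\mu_{t,2^{-i}}$, whose mass lies in $[1,C]$. For $1/\theta_t\in\D$, the $t$th summand is at most $C(\theta_t+\theta_t^{-7}\mu_t(J))$. Optimizing in $\theta_t$ finishes the proof.
\end{proof}

The function $S^m_A$ can increase abruptly, but it decreases slowly because $S^m_A+\nu_A$ is nondecreasing. For a block $B\subset[n]$ and $m\le m'\le\infty$, we therefore consider
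\[
D^m(B,I)=\max_{A\subset B}\max_{J\subset I}\big(-S_A^m(J)\big),\qquad
\Delta_B^{m,m'}(I)=\int_I\sum_{t\in B}|H^{m'}_t(r)-H^m_t(r)|\,\nu_B(dr).
\]
Clearly $D^m(B,I)\le|B|$, and $D^m$ is subadditive in $B$. Furthermore,
\begin{equation}\label{eq:comp}
D^{m'}(B,I)\le D^m(B,I)+4\Delta_B^{m,m'}(I)^{1/2},\qquad \E\Delta_B^{m,m'}(I)\le|B|\,\epsilon_m\,\nu_B(I).
\end{equation}
The second bound is immediate from (c). For the first, let $h>\Delta_B^{m,m'}(I)^{1/2}$, $A\subset B$ and $J\subset I$. If $\nu_B(J)\le2h$, then $-S_A^{m'}(J)\le2h$. Otherwise, the initial and final parts of $J$ of $\nu_B$-measure $h$ contain points $a'$ and $b'$ at which $|S_A^{m'}-S_A^m|\le h$. Then $-S_A^{m'}(J)\le-S^{m'}_A([a',b'])+2h\le-S_A^m([a',b'])+4h$, as required.

From now on let $n\in\D$, $n\ge2$. For a block $B_0\subset[n]$, put
\[
w(B_0,J)=\sum_{n^{1/4}\le\ell\le n}\Big(\sum_{B\subset B_0,\,|B|=\ell}\Delta_B^{\ell/2,\ell}(J)\Big)^{1/2},\qquad W=w([n],[0,1]).
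\]
By Minkowski's inequality, $w^2$ is superadditive over non-overlapping blocks and over non-overlapping intervals. By \eqref{eq:comp} and \eqref{eq:rates},
\begin{equation}\label{eq:W}
\E W\le2\sqrt n\sum_{n^{1/4}\le\ell\le n}a_\ell=o(\sqrt n).
\end{equation}
This is the only use of \eqref{R2}. Set $\kappa=1/256$, $k=4/\kappa$ and $y=n^{1/2-\kappa/2}$.

\begin{lemma}\label{lem:draw}
Fix $m\in\D$, and let $n$ be large. Let $B_0\subset[n]$ be a block and $I$ an interval with $\mathsf V(B_0,I)\le n^{1-4\kappa}$. With probability at least $1-n^{-2}$, for all $A\subset B_0$ and $J\subset I$,
\[
D^{|B_0|}(B_0,J)\le y+Cw(B_0,J)\qquad\text{and}\qquad|S^m_A(J)|\le y .
\]
\end{lemma}

\begin{proof}
Let $x_0=n^{1/2-\kappa}$. Choose a grid in $I$ with at most $n+1$ points and $\nu_{[n]}$-mesh at most one. Fix $\ell\in\D$ and $x\ge x_0$. By Lemma~\ref{lem:var}, the probability that the event in \eqref{eq:ben} occurs for some sign, some $A\subset B_0$ and some grid interval $J$ is at most $Cn^4(Cn^{-2\kappa})^k\le Cn^{-4}$. Passing from grid intervals to arbitrary intervals costs at most $2$. Taking $\ell=m$ and $x=x_0\ge m$ proves the second assertion.

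For general $\ell$ and $x$, the following holds outside the exceptional event: if all sub-blocks $B'$ of length $\ell$ of a block $B\subset B_0$, $|B|\ge\ell$, satisfy $D^\ell(B',I)\le x$, then $D^\ell(B,I)\le3kx+2$. Define
\[
q(\ell,x)=\sum_{B\subset B_0,\,|B|=\ell}\pr\big(D^\ell(B,I)>x\big).
\]
Let $\ell\le\ell'\le\min(n^\kappa\ell,|B_0|)$. By \eqref{eq:comp}, Markov's inequality and $\epsilon_\ell\le C/\ell$,
\[
q\big(\ell',(3k+6)x\big)\le q(\ell,x)+\frac{\ell'\epsilon_\ell\,\nu_{B_0}(I)}{x^2}+Cn^{-3}\le q(\ell,x)+Cn^{-\kappa}.
\]
We have $q(1,x_0)=0$, and every length up to $|B_0|$ is reached in at most $2/\kappa$ such steps. Thus $q(\ell,x_1)\le Cn^{-\kappa}$ for all $\ell\le|B_0|$, where $x_1=(3k+6)^{2/\kappa}x_0$.

Call a block $B\subset B_0$ \emph{bad} if $D^{|B|}(B,I)>x_1$. Bad blocks are longer than $n^{1/4}$. By independence, a given class of blocks of length $\ell$ contains $k$ or more bad blocks with probability at most $q(\ell,x_1)^k\le Cn^{-4}$. Outside an event of probability $Cn^{-4}\log n$, there are therefore at most $3k$ bad blocks of each length. We work on the complement of this event.

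For any $J\subset I$ and any block $B$ of length $\ell$ with halves $B'$ and $B''$, \eqref{eq:comp} gives
\[
D^\ell(B,J)\le D^{\ell/2}(B',J)+D^{\ell/2}(B'',J)+4\Delta_B^{\ell/2,\ell}(J)^{1/2}.
\]
Start from $B_0$, apply this inequality to each bad block that appears, and stop at blocks that are not bad. At most $1+6k\log_2n$ terminal blocks arise, and each contributes at most $x_1$. Their total is at most $y$ for large $n$. By the Cauchy--Schwarz inequality at each length, the remaining terms sum to at most $4\sqrt{3k}\,w(B_0,J)$.
\end{proof}

The last lemma turns control of the decreases into control of all large increments.

\begin{lemma}\label{lem:cross}
Let $f$ be continuous on $[0,1]$ with $f(0)=f(1)=0$. Suppose that $-f(J)\le y+\omega(J)$ for all $J$, where $\omega\ge0$ and $\omega^2$ is superadditive. Then, for non-overlapping intervals $J_i$,
\[
\sum_i\big(|f(J_i)|-4y\big)_+^4\le C\omega([0,1])^4 .
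\]
\end{lemma}

\begin{proof}
Write $\bar\omega=\omega([0,1])$ and let $\lambda\ge2y$. Put $r_0=0$, and let $r_{j+1}$ be the first point after $r_j$ with $|f(r_{j+1})-f(r_j)|=\lambda$. At the last such point, $f$ is a multiple of $\lambda$ that differs from $f(1)=0$ by less than $\lambda$, so it vanishes. There are thus equally many upward and downward steps. A downward step has $\omega\ge\lambda/2$. Hence there are at most $8\bar\omega^2/\lambda^2$ steps, and none if $\lambda>2\bar\omega$.

Every $J$ with $|f(J)|>2\lambda$ contains some $r_j$, $j\ge1$, in its interior. Taking $2\lambda=z+4y$, we bound the sum by $\int_0^{4\bar\omega}4z^3\cdot32\bar\omega^2z^{-2}\,dz=1024\,\bar\omega^4$.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{app:key}

By appending deterministic terms, we may assume that the length is $n=N^8$ with $N\in\D$. Fix $m$, put $L=N^6$, and let $\bar\mu=n^{-1}\sum_t\mu_t$. Divide $[0,1]$ into $N$ \emph{cells} of $\bar\mu$-measure $1/N$, and let $\mathcal R$ be the set of their endpoints. By concavity, $\mathsf V([n],J)\le n\bar\mu(J)^{1/8}$.

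Lemma~\ref{lem:draw} therefore applies to $([n],I)$ for every cell $I$. It also applies to $(B,[0,1])$ for every block $B\subset[n]$ of length $L$. Let $\mathcal E$ be the event on which all these conclusions hold, so that $\pr(\mathcal E^c)\le C/n$. The sums to be estimated are bounded by $Cn$, and events of probability $O(1/n)$ can be ignored.

\emph{Step 1: reduction to $\mathcal R$ and to whole blocks.} By \eqref{eq:comp} and \eqref{eq:W},
\[
\E\max_{I\text{ cell}}D^\infty([n],I)\le y+C\,\E W+4(n^2\epsilon_n)^{1/2}+C=o(\sqrt n).
\]
For $r$ in a cell $I=[a,b]$ we have
\[
S_A^\infty(a)-D^\infty([n],I)\le S^\infty_A(r)\le S^\infty_A(b)+D^\infty([n],I),
\]
while on $\mathcal E$ the function $S_A^m$ oscillates by at most $y$ on $I$. We may thus restrict $r$ to $\mathcal R$. There, replacing $S_A^\infty$ by $S^L_A$ costs at most $(N+1)n\epsilon_L\le Cn^{3/8}$ in expectation.

If $A$ lies in a block $B$ of length $L$, then $S_A^L(0)=S^L_A(1)=0$ implies $\sup_r|S^L_A(r)|\le D^L(B,[0,1])$. On $\mathcal E$, the two incomplete blocks at the ends of any interval therefore contribute at most $C(y+W)$.

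From now on $B$ runs through the blocks of length $L$, and $Y_B=S_B^L-S_B^m$. Apply symmetrization and L\'evy's inequality within each of the three classes. It remains to bound, for each class $\mathcal C$,
\begin{equation}\label{eq:rad}
\E\max_{r\in\mathcal R}\Big|\sum_{B\in\mathcal C}\varsigma_BY_B(r)\Big|,
\end{equation}
where the $\varsigma_B$ are independent random signs, independent of the array.

\emph{Step 2: the random metric.} For $J$ with endpoints in $\mathcal R$, put
\[
\varrho(J)^2=\sum_BY_B(J)^2,\qquad\sigma(J)^2=\E\varrho(J)^2,\qquad\beta(J)^2=\sum_B\big(|S^L_B(J)|-4y\big)_+^2 .
\]
The variables $Y_B(J)^2\wedge25y^2$ have variances summing to at most $Cy^2n=Cn^{2-\kappa}$. Apply \eqref{eq:ben0} in each class with $x=n^{1-\kappa/4}$. Outside an event of probability $C/n$, their sum is at most $\sigma(J)^2+3kx$ for all such $J$. On $\mathcal E$ we also have
\[
|Y_B(J)|\le\big(|Y_B(J)|\wedge5y\big)+\big(|S_B^L(J)|-4y\big)_+ .
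\]
Thus, with probability at least $1-C/n$,
\begin{equation}\label{eq:metric}
\varrho(J)\le\sigma(J)+\beta(J)+\eta_n\quad\text{for all such }J,\qquad\eta_n=Cn^{1/2-\kappa/8}.
\end{equation}

Let $(J_i)$ be non-overlapping. Lemma~\ref{lem:var} gives
\[
\sigma(J)^2\le Cn\min\{\tau_m,\bar\mu(J)^{1/8}\}\le Cn\,\tau_m^{1/2}\bar\mu(J)^{1/16}.
\]
On $\mathcal E$, Minkowski's inequality and Lemma~\ref{lem:cross} give
\[
\Big(\sum_i\beta(J_i)^4\Big)^{1/2}\le\sum_B\Big(\sum_i\big(|S_B^L(J_i)|-4y\big)_+^4\Big)^{1/2}\le C\sum_Bw(B,[0,1])^2\le CW^2 .
\]
Combining the two bounds, we obtain
\begin{equation}\label{eq:pvar}
\sum_i\big(\sigma(J_i)+\beta(J_i)\big)^{32}\le\Theta^{32},\qquad\Theta=C\big(\sqrt n\,\tau_m^{1/4}+W\big).
\end{equation}

\emph{Step 3: chaining.} Given the array, the process in \eqref{eq:rad} is sub-Gaussian for the semimetric $\varrho([r,r'])$ and vanishes at $r=0$. Starting from $0$, repeatedly select the next point of $\mathcal R$ at distance more than $\theta$ from the point last selected. This yields a $\theta$-net. For $\theta\ge2\eta_n$, \eqref{eq:metric} and \eqref{eq:pvar} bound its size by $1+\lfloor(2\Theta/\theta)^{32}\rfloor$. For smaller $\theta$ we use the bound $N+1$. Dudley's entropy bound \cite[Corollary 2.2.8]{VW} shows that the conditional expectation in \eqref{eq:rad} is at most $C\Theta+C\eta_n\sqrt{\log n}$.

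By \eqref{eq:W}, $\limsup_nn^{-1/2}e(m,n)\le C\tau_m^{1/4}$. This tends to zero as $m\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

If $\delta_m\not\to0$, replace it by $\min(\delta_m,m^{-1/2})$, which still violates \eqref{R1}. Both conditions are invariant under scaling. We may therefore assume $\delta_m\to0$ and $\delta_1\le1/2$, and it suffices to verify Assumption~\ref{as:dep} up to an absolute constant. For $\ell\in\D$, let $b_\ell=\delta_\ell^2-\delta_{2\ell}^2$. With sums over $\ell$ again running through $\D$,
\[
\sum_{\ell\ge m}b_\ell\le\delta_m^2\le\tfrac14\qquad(m\ge1).
\]

\subsection{The space}

Let $\lambda_k\in[0,1]$, $k\ge1$, be numbers tending to zero, to be chosen below. The points of $\mathscr B$ are triples $x=(z,z',(f_{x,k})_{k\ge1})$, where $z,z'\in\R/2\Z$ and each $f_{x,k}:[0,1]\to[0,\lambda_k]$ is $1$-Lipschitz. Put $f_x=\sup_kf_{x,k}$. For two points $x$ and $x'$, let $\alpha,\alpha'\in[0,1]$ be the arc distances between their first and their second coordinates, respectively. Define
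\[
d_0=\alpha+\max\Big\{\alpha',\ \sup_k\|f_{x,k}-f_{x',k}\|_\infty\Big\},\qquad\psi=3+\alpha-\tfrac14(f_x+f_{x'})(\alpha),\qquad d=\min(16d_0,\psi).
\]
The metric space $(\mathscr B,d_0)$ is compact by the Arzel\`a--Ascoli theorem. The symmetric function $\psi$ takes values in $[5/2,4]$ and is $2$-Lipschitz for $d_0$ in each argument. It follows that $d$ is a metric inducing the same topology. As a function of $\alpha$, $\psi$ has slope between $1/2$ and $3/2$. For $r\in[13/4,4)$ we have $\{d\le r\}=\{\psi\le r\}$, since $16d_0<4$ forces $\psi<13/4$.

The innovation $\zeta_t$ consists of independent uniform points $U_t,U_t'\in\R/2\Z$ and of some \emph{marks}, independent of these. We take $X_t=(U_t,U_t',(f_{t,k})_k)$, where $f_{t,k}$ is a function of the marks up to time $t$, and we write $f_t=\sup_kf_{t,k}$.

Given everything except $U_t$, the distance $d(X_s,X_t)$, $s\ne t$, is a function with slope at least $1/2$ of a uniform variable on $[0,1]$. This proves (ii). The same argument for independent copies gives Assumption~\ref{as:loc}. It also shows that the distances $d(X_s,X_t)$, $s<t$, are almost surely distinct. Finally, given the $\sigma$-algebra $\mathcal M$ of all marks, the variables $\psi(X_s,X_t)$, $s<t$, are pairwise independent. For every $\mathcal M$-measurable $r\in[13/4,4)$, Chebyshev's inequality thus gives
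\begin{equation}\label{eq:cond}
\mathscr S_T(1,r)=T^{-2}\sum_{s\ne t}\pr\big(\psi(X_s,X_t)\le r\mid\mathcal M\big)+O_p(1/T).
\end{equation}

\subsection{Failure of \eqref{R1}}

Here $\sum_\ell\ell b_\ell\ge\frac12\sum_\ell\ell\delta_\ell^2=\infty$. Independently for each $i\in\Z$ and $\ell\in\D$, place a mark of size $\ell$ at time $i$ with probability $b_\ell/\ell$. This mark covers the times $i,\dots,i+\ell-1$. Let $\chi_t$ be the indicator that $t$ is not covered. Take $\lambda_1=1$, $f_{t,1}\equiv\chi_t$, and $\lambda_k=0$ for $k>1$.

Write $\chi_t=\chi'_t\chi''_t$, where the two factors refer to the marks of size at most $m$ and more than $m$. Then $\chi_t'$ is $\G_{t,m}$-measurable and $\pr(\chi_t\ne\chi'_t)\le\delta_m^2$. This verifies Assumption~\ref{as:dep}. By \eqref{eq:cond},
\[
\mathscr S_T(1,7/2)=\frac12+\frac1{2T}\sum_{t\le T}\chi_t+O_p(1/T).
\]
Given the marks of size more than $m$, the $\chi_t$ are $m$-dependent. By the ergodic theorem, the conditional variance of $T^{-1/2}\sum_{t\le T}\chi_t$ converges almost surely to
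\[
\sigma_m^2=\sum_{k\in\Z}\Cov(\chi'_0,\chi'_k)\,\E\chi''_0\chi_k''\ \ge\ \frac12\sum_{k\in\Z}\frac9{16}\sum_{\ell\le m}(\ell-|k|)_+\frac{b_\ell}\ell\ \ge\ \frac14\sum_{\ell\le m}\ell b_\ell .
\]
Here we used $\E\chi_0'\chi_k'=(\E\chi_0')^2\prod_{\ell\le m}(1-b_\ell/\ell)^{-(\ell-|k|)_+}$ and $\E\chi'_0,\E\chi''_0\ge3/4$. The conditional central limit theorem gives $\limsup_T\pr(|Z_T(1,7/2)|\le c)\le Cc/\sigma_m$ for every $c>0$ and all large $m$. Hence $|Z_T(1,7/2)|\to\infty$ in probability, which proves (iii).

\subsection{Failure of \eqref{R2} when \eqref{R1} holds}

Now $\ell\delta_\ell^2\to0$. We have $\sum_{m=n}^{n^2}\delta_m/\sqrt m\le\sum_{n/2<\ell\le n^2}\sqrt\ell\,\delta_\ell$ and $\sqrt\ell\,\delta_\ell\le\sqrt{\ell b_\ell}+2^{-1/2}\sqrt{2\ell}\,\delta_{2\ell}$. Hence there are $c>0$ and an infinite set $\mathcal N$ of integers with
\[
\sum_{n\le\ell\le n^2}\sqrt{\ell b_\ell}\ge c,\qquad n\in\mathcal N .
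\]
Thin out $\mathcal N$ so that the intervals $(n/2,n^2]$ are disjoint, $\ell b_\ell\le1/64$ for $\ell\ge\min\mathcal N$, and $\sum_{n\in\mathcal N}n^{-1}\log_2(2n)\le1/4$.

If $n\in\mathcal N$, $\ell\in\D\cap[n,n^2]$ and $\ell/2<k\le\ell$, we say that the lag $k$ has \emph{type} $n$, and we put $\pi_k=n^{-2}$ and $\lambda_k=n\sqrt{b_\ell/\ell}\le\sqrt{\ell b_\ell}$. For all other lags, $\pi_k=\lambda_k=0$. Then $\lambda_k\le1/8$, $\lambda_k\to0$, and
\begin{equation}\label{eq:lam}
\Lambda_n:=\sum_{k\text{ of type }n}\lambda_k\ge\frac{cn}2,\qquad\sum_{k\ge m}\pi_k\lambda_k^2\le\delta_m^2,\qquad\sum_k\pi_k\lambda_k\le\frac1{64}.
\end{equation}
The marks at time $i$ are the pairs $(\omega_{i,n},R_{i,n})$, $n\in\mathcal N$. Here $\omega_{i,n}$ is Bernoulli with mean $n^{-2}$, $R_{i,n}$ is uniform on $[1/2,3/4]$, and all these variables are independent. A mark is \emph{active} if $\omega_{i,n}=1$. For $k$ of type $n$, let
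\[
f_{t,k}(a)=\omega_{t-k,n}\big(\lambda_k-|a-R_{t-k,n}|\big)_+ .
\]

\emph{The dependence rate.} Setting $f_{t,k}=0$ for $k\ge m$ gives a $\G_{t,m}$-measurable approximation of $X_t$. Apply this to $X_s$ and $X_t$, $s\ne t$. If $1\{d\le r\}$ changes, then so does $1\{16d_0\le r\}$ or $1\{\psi\le r\}$.

In the first case there is $k\ge m$ such that the mark defining $f_{s,k}$ or $f_{t,k}$ is active, $\alpha'\le\lambda_k$, and $r/16-\lambda_k\le\alpha\le r/16$. For given $k$, this has probability at most $2\pi_k\lambda_k^2$.

In the second case, consider the largest of the values $f_{t',k}(\alpha)$ with $t'\in\{s,t\}$ and $k\ge m$. Its mark is active, the location $R$ of this mark satisfies $|\alpha-R|<\lambda_k$, and $r-\lambda_k/2<\psi\le r$. Fix $t'$, $k$ and all other marks. The pair $(\alpha,\alpha-R)$ has density at most $4$. When $\alpha-R$ is held fixed, each $f_{s,j}(\alpha)$ and $f_{t,j}(\alpha)$ remains $1$-Lipschitz in $\alpha$, so that $\psi$ still has slope at least $1/2$. The three conditions therefore hold with probability at most $8\pi_k\lambda_k^2$.

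By \eqref{eq:lam}, the total probability is at most $18\delta_m^2$. This verifies Assumption~\ref{as:dep}.

\emph{Failure of tightness.} Let $n\in\mathcal N$ and $T=2n^2$. Choose $t_0$ uniformly in $[n^2]$, independently of everything else, adjoin it to $\mathcal M$, and reset $\omega_{t_0,n}$ to $1$. Denote the modified quantities by a star, with $Z_T^*=\sqrt T(\mathscr S_T^*-\E\mathscr S_T)$. The law of the modified innovations has density $\sum_{i\in[n^2]}\omega_{i,n}$ with respect to the original law. This density has second moment at most $2$. Thus, for every measurable set $\mathcal A$,
\begin{equation}\label{eq:contig}
\pr(Z^*_T\in\mathcal A)\le\big(2\,\pr(Z_T\in\mathcal A)\big)^{1/2}.
\end{equation}

Let $R=R_{t_0,n}$, let $\bar\lambda_n$ be the largest $\lambda_k$ of type $n$, and put $r_0=3+R$ and $r_1=r_0+\bar\lambda_n$. We have $\psi^*\le\psi$, with equality unless $|\alpha-R|<\bar\lambda_n$. In the latter case both are below $r_1$. Hence
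\begin{equation}\label{eq:same}
Z^*_T(1,r_1)=Z_T(1,r_1).
\end{equation}

Suppose next that $t=t_0+k$ with $k$ of type $n$, and that $f_s(R)=f_t(R)=0$. For the pair $(s,t)$, we then have $\psi\le r_0$ exactly when $\alpha\le R$, whereas $\psi^*\le r_0$ for all $\alpha\le R+\lambda_k/6$. Applying \eqref{eq:cond} to both processes gives
\[
Z_T^*(1,r_0)-Z_T(1,r_0)\ge\frac Y{6T^{3/2}}-o_p(1),
\]
where
\[
Y=\sum_{k\text{ of type }n}\lambda_k\,\#\big\{s\in[T]\setminus\{t_0+k\}:\ f_s(R)=f_{t_0+k}(R)=0\big\}.
\]
For every $s$, $\pr(f_s(R)>0\mid t_0,R)\le n^{-2}+8\sum_k\pi_k\lambda_k\le1/4$. Therefore $\E Y\ge(T-1)\Lambda_n/2$. As $Y\le T\Lambda_n$, we get $\pr(Y\ge T\Lambda_n/4)\ge1/5$. By \eqref{eq:lam}, there is $c'>0$ such that, for all large $n\in\mathcal N$,
\begin{equation}\label{eq:spike}
\pr\big(Z_T^*(1,r_0)-Z_T(1,r_0)\ge c'\big)\ge1/6 .
\end{equation}

The jumps of $Z_T(1,\cdot)$ are at most $2T^{-3/2}$, because the distances are distinct and have continuous laws. If $Z_T(1,\cdot)$ were tight in $D[0,4]$, its modulus of continuity at $\bar\lambda_n\to0$ would thus tend to zero in probability. By \eqref{eq:contig}, so would that of $Z_T^*(1,\cdot)$. This contradicts \eqref{eq:same} and \eqref{eq:spike}. \qed

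\end{document}
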